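\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\FFF}{\mathscr{F}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\rr}{r}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{$2$-elementary subgroups of Cremona groups:\\ a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove the sharp rank bound for elementary abelian $2$-groups acting
birationally on rationally connected varieties, without the minimal model
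program, the Riemann--Roch theorem, Chern classes or fixed points.
\end{abstract}

\section{Introduction}
The ground field $\Bbbk$ is algebraically closed of characteristic $0$.
We write $\Bir(Y)$ for the group of birational self-maps of a variety $Y$, and
$\Cr_n(\Bbbk)=\Bir(\PP^n)$ for the \textit{Cremona group}.
By a \textit{$2$-elementary abelian group} of rank $\rr(G)=r$ we mean a group
$G\simeq(\ZZ/2\ZZ)^r$.

Beauville \cite{Beauville} showed that such a subgroup of $\Cr_2(\Bbbk)$ has
rank at most $4$. The three-dimensional case was settled by Prokhorov.

\begin{theorem}[{\cite[Theorem 1.2]{Prokhorov}}]\label{theorem-threefolds}
If $Y$ is a rationally connected threefold, then every $2$-elementary abelian
subgroup of $\Bir(Y)$ has rank at most $6$.
\end{theorem}

His proof runs the equivariant minimal model program and relies on
classification results for terminal singularities, Fano threefolds and
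automorphisms of K3 surfaces. Koll\'ar and Zhuang \cite[\S 3]{KZ}, building on
work of Haution \cite{Haution} and Xu \cite{Xu}, found a much shorter argument.
It bounds the rank of an abelian $p$-group by $pn/(p-1)$ in dimension $n$, and
it is the simplest earlier proof that we know.
The purpose of this note is to give a more elementary proof of the following
statement, whose case $n=3$ is Theorem \ref{theorem-threefolds}.

\begin{theorem}[{cf. \cite[Corollary 11]{KZ}}]\label{main}
If $Y$ is a rationally connected variety of dimension $n$, then
$\rr(G)\le 2n$ for every $2$-elementary abelian subgroup $G\subset\Bir(Y)$.
\end{theorem}

\begin{corollary}\label{main-Cremona}
The largest rank of a $2$-elementary abelian subgroup of $\Cr_n(\Bbbk)$ is $2n$
\textup(it is attained in Example \textup{\ref{example-sharp})}.
For $\Cr_3(\Bbbk)$ it is $6$.
\end{corollary}

As in \cite{Xu} and \cite{KZ}, we pass to a smooth projective model $X$ and
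use rational connectedness only through the equality $\chi(\OOO_X)=1$.
From there the proof in \cite{KZ} has four ingredients. Equivariant
intersection theory represents the Chern numbers of $X$ by invariant
$0$-cycles. The Hirzebruch--Riemann--Roch theorem expresses $\chi(\OOO_X)$
through these numbers. The formula for the denominator of the Todd class then
yields a small orbit. Finally, the stabilizer of a point of this orbit is
bounded by means of its tangent representation.

None of the four is needed here. We split $\chi(\OOO_X)$ into $2^r$ terms, one
for each character of $G$. Modulo $2$, this sum is an $r$-th finite difference
of a function on the group of invariant divisors. The function has degree at
most $2n$ modulo $2$, because twice an invariant divisor comes from $X/G$ and
\[
(1-x)^2\equiv 1-x^2 \pmod 2 .
\]
So $\chi(\OOO_X)$ is even if $r>2n$. Once $X$ is suitably chosen, the only
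theorem quoted in this argument is the existence of the Hilbert polynomial in
several variables.

The splitting by characters is standard in the theory of abelian covers (see
\cite{Pardini}). The last step is modeled on the Chevalley--Warning theorem and
on Olson's use of the augmentation ideal of a modular group ring \cite{Olson}.
Divisibility of Euler characteristics of equivariant sheaves was studied in
\cite{Haution}, for actions without fixed points.
We have not found the present proof in the literature.

Sect.~\ref{section-Preliminaries} lists the three standard theorems that we
use. In Sect.~\ref{section-model} we choose the model $X$ and split
$\chi(\OOO_X)$. The parity statement, Proposition \ref{proposition-parity},
and Theorem \ref{main} are proved in Sect.~\ref{section-parity}.

\section{Preliminaries}\label{section-Preliminaries}
\noindent{\bf Notation.}
\begin{itemize}
\item
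$G$ is a $2$-elementary abelian group of rank $r$. Its characters take values
$\pm1$, and each of its representations is spanned by eigenvectors, which we
call \textit{semi-invariants}. The square of a semi-invariant function is
invariant.
\item
Varieties are irreducible. A \textit{$G$-variety} is one on which $G$ acts
faithfully by automorphisms. A \textit{$G$-sheaf} is a $G$-equivariant coherent
sheaf.
\item
If $E$ is an invariant divisor on a smooth $G$-variety $X$, then $\OOO_X(E)$ is
a $G$-sheaf via the action of $G$ on $\Bbbk(X)$. For an invariant closed
subscheme $Z$ we put $\OOO_Z(E):=\OOO_Z\otimes\OOO_X(E)$.
\item
For a $G$-sheaf $\FFF$ on a projective $G$-variety $X$ we put
\[
\chi^G(\FFF):=\sum_i(-1)^i\dim H^i(X,\FFF)^G .
\]
Taking invariants is exact, so $\chi^G$ is additive in short exact sequences
of $G$-sheaves.
\end{itemize}

\noindent{\bf Standard facts.}

\begin{theorem}[equivariant resolution, {\cite[Theorem 0.1]{AW}}]
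\label{theorem-resolution}
Let $X_0$ be a projective $G$-variety and let $Z\subsetneq X_0$ be an invariant
closed subset. There are a smooth projective $G$-variety $X$ and an equivariant
birational morphism $X\to X_0$ such that the preimage of $Z$ is a normal
crossing divisor.
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.18]{Debarre}}]\label{theorem-chi}
If $X$ is smooth, projective and rationally connected, then $H^i(X,\OOO_X)=0$
for $i>0$. Hence $\chi(\OOO_X)=1$.
\end{theorem}

\begin{theorem}[Snapper, see {\cite[Ch. I, \S 1]{Kleiman}}]
\label{theorem-Snapper}
Let $\FFF$ be a coherent sheaf on a projective variety $W$ and let
$B_1,\dots,B_s$ be Cartier divisors on $W$. Then
$\chi\bigl(\FFF\otimes\OOO_W(\sum a_jB_j)\bigr)$ is a polynomial in
$(a_1,\dots,a_s)\in\ZZ^s$ of total degree at most $\dim\Supp\FFF$.
\end{theorem}

\section{A normal crossing model}\label{section-model}
Let $Y$ be any variety of dimension $n$ and let $G\subset\Bir(Y)$. Then $G$
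acts faithfully on the field $K:=\Bbbk(Y)$. Choose a basis
$\theta_1,\dots,\theta_r$ of the character group of $G$. Distinct automorphisms
of a field are linearly independent, so the operator
$\sum_{g\in G}\theta_i(g)g$ on $K$ is not zero. Let $t_i\neq0$ be an element of
its image. It is a semi-invariant with character $\theta_i$, and so its divisor
is invariant.

Let $X_0$ be the normalization in $K$ of a projective model of $K^G$. This is a
normal projective $G$-variety. Apply Theorem \ref{theorem-resolution} to the
union of the supports of the divisors $\dv(t_i)$ on $X_0$. We obtain a smooth
projective $G$-variety $X$, birational to $Y$, and an invariant reduced normal
crossing divisor $D\subset X$ containing the zeros and poles of all the $t_i$.

\par\medskip\noindent{\bf Notation.}
Write $D=D_1+\dots+D_s$, where each $D_j$ is the sum of one $G$-orbit of
irreducible components. The invariant divisors supported on $D$ are exactly
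the divisors $E_m:=\sum m_jD_j$ with $m\in\ZZ^s$. Let
$R:=\ZZ[x_1^{\pm1},\dots,x_s^{\pm1}]$ and $x^m:=\prod x_j^{m_j}$. Define a
$\ZZ$-linear map
\[
\varphi\colon R\longrightarrow\ZZ,\qquad
\varphi(x^m):=\chi^G\bigl(\OOO_X(-E_m)\bigr).
\]
Let $u_i\in R$ be the monomial $x^m$ for which $\dv(t_i)=-E_m$.

\begin{lemma}\label{lemma-splitting}
$\chi(\OOO_X)=\varphi\bigl((1+u_1)\cdots(1+u_r)\bigr)$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,r\}$ let $t_I$, $u_I$, $\theta_I$ be the products of the
$t_i$, $u_i$, $\theta_i$ over $i\in I$. Multiplication by $t_I$ is an
isomorphism $\OOO_X(\dv t_I)\to\OOO_X$ which twists the action of $G$ by
$\theta_I$. It therefore identifies $H^k(X,\OOO_X(\dv t_I))^G$ with the
$\theta_I$-eigenspace of $H^k(X,\OOO_X)$, for every $k$. So $\varphi(u_I)$ is
the contribution of $\theta_I$ to $\chi(\OOO_X)$. Each character of $G$ equals
$\theta_I$ for exactly one $I$, whence $\chi(\OOO_X)=\sum_I\varphi(u_I)$.
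\end{proof}

\section{Parity of the Euler characteristic}\label{section-parity}
We keep the notation of Sect.~\ref{section-model} and prove the following.

\begin{proposition}\label{proposition-parity}
If $r>2n$, then $\chi(\OOO_X)$ is even.
\end{proposition}

Let $\pi\colon X\to W:=X/G$ be the quotient morphism. It is finite, and $W$ is
a projective variety.

\begin{lemma}\label{lemma-descent}
For each $j$ there is a Cartier divisor $B_j$ on $W$ with $\pi^*B_j=2D_j$.
\end{lemma}

\begin{proof}
Let $P\in X$ and let $U$ be the preimage of an affine neighborhood of $\pi(P)$.
The ideal of $D_j$ in $\Bbbk[U]$ is invariant, so it is spanned by
semi-invariants. This ideal is principal at $P$, so by Nakayama's lemma one of
these semi-invariants, say $h$, generates it at $P$. The open subset of $U$ on
which $h$ is an equation of $D_j$ is invariant, and there $2D_j$ is given by
the invariant function $h^2$. On an overlap, two such equations of $2D_j$
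differ by an invariant unit. Thus they define a Cartier divisor on $W$.
\end{proof}

\begin{lemma}\label{lemma-vanishing}
Let $J\subset\{1,\dots,s\}$ and let $q_1,\dots,q_s\ge0$ be integers with
$|J|+\sum q_j>n$. Then, for every $m\in\ZZ^s$,
\[
\varphi\Bigl(x^m\prod_{j\in J}(1-x_j)\prod_{j=1}^s(1-x_j^2)^{q_j}\Bigr)=0 .
\]
\end{lemma}

\begin{proof}
For any $J$ put $y_J:=\prod_{j\in J}(1-x_j)$, and let $Z_J$ be the
scheme-theoretic intersection $\bigcap_{j\in J}D_j$, with $Z_\emptyset=X$.
\'Etale locally, $D_1,\dots,D_s$ are given by products of pairwise disjoint
sets of coordinates. Hence $Z_J$ is empty or has dimension $n-|J|$, and for
$l\notin J$ a local equation of $D_l$ is not a zero divisor on $Z_J$. The
latter gives exact sequences of $G$-sheaves
\[
0\longrightarrow\OOO_{Z_J}(-E_m-D_l)\longrightarrow\OOO_{Z_J}(-E_m)
\longrightarrow\OOO_{Z_{J\cup\{l\}}}(-E_m)\longrightarrow0 .
\]
By induction on $|J|$ we get
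\[
\varphi(x^my_J)=\chi^G\bigl(\OOO_{Z_J}(-E_m)\bigr)
\qquad\text{for all } m\in\ZZ^s .
\]
This proves the lemma if $Z_J$ is empty.

Otherwise, fix $m$ and consider the coherent sheaf
$\FFF:=\bigl(\pi_*\OOO_{Z_J}(-E_m)\bigr)^G$ on $W$. Its support lies in
$\pi(Z_J)$. By Lemma \ref{lemma-descent} we have
$\OOO_X(2D_j)=\pi^*\OOO_W(B_j)$ as $G$-sheaves. Since $\pi$ is finite and taking
invariants commutes with cohomology, the projection formula gives
\[
Q(a):=\varphi(x^{m+2a}y_J)
=\chi\Bigl(\FFF\otimes\OOO_W\bigl(-{\textstyle\sum a_jB_j}\bigr)\Bigr),
\qquad a\in\ZZ^s .
\]
By Theorem \ref{theorem-Snapper}, $Q$ is a polynomial of degree at most
$n-|J|$. Multiplying the argument of $\varphi$ by $1-x_j^2$ replaces $Q(a)$
with $Q(a)-Q(a+e_j)$, where $e_j$ is the $j$-th basis vector of $\ZZ^s$. This
lowers the degree, so after $\sum q_j>n-|J|$ such steps we get zero.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{proposition-parity}}]
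Modulo $2$, each $1+u_i$ vanishes at $x_1=\dots=x_s=1$, so it lies in the ideal
$(1-x_1,\dots,1-x_s)$ of $R/2R$. Hence $(1+u_1)\cdots(1+u_r)$ is congruent
modulo $2$ to a sum of terms
\[
x^m\prod_{j=1}^s(1-x_j)^{k_j},\qquad k_j\ge 0,\quad \sum k_j=r .
\]
For such a term let $J:=\{j\mid k_j\text{ is odd}\}$ and
$q_j:=\lfloor k_j/2\rfloor$. Since $(1-x_j)^2\equiv1-x_j^2$, the term is
congruent to $x^m\prod_{j\in J}(1-x_j)\prod_{j}(1-x_j^2)^{q_j}$. Moreover,
\[
|J|+\sum q_j=\sum\lceil k_j/2\rceil\ge r/2>n .
\]
By Lemma \ref{lemma-vanishing}, $\varphi$ takes an even value on each term. By
Lemma \ref{lemma-splitting}, $\chi(\OOO_X)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
If $Y$ is rationally connected, then so is its smooth projective model $X$.
Thus $\chi(\OOO_X)=1$ by Theorem \ref{theorem-chi}, and $r\le2n$ by Proposition
\ref{proposition-parity}.
\end{proof}

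\begin{example}[{cf. \cite[Example 12]{KZ}}]\label{example-sharp}
The involutions $z\mapsto-z$ and $z\mapsto1/z$ of $\PP^1$ generate
$(\ZZ/2\ZZ)^2$. So $(\ZZ/2\ZZ)^{2n}$ acts faithfully on the rational variety
$(\PP^1)^n$. Together with Theorem \ref{main}, this proves Corollary
\ref{main-Cremona}.
\end{example}

\begin{remark}
The same argument recovers the bound of \cite{KZ} for $G\simeq(\ZZ/p\ZZ)^r$,
where $p$ is any prime. Take $t_i$ in the image of $\sum\theta_i(g)^{-1}g$.
In Lemma \ref{lemma-splitting} the factor $1+u_i$ becomes
$1+u_i+\dots+u_i^{p-1}$, which is $(1-u_i)^{p-1}$ modulo $p$. Lemmas
\ref{lemma-descent} and \ref{lemma-vanishing} hold with $pD_j$ and $1-x_j^p$ in
place of $2D_j$ and $1-x_j^2$. In the last step $\sum k_j=r(p-1)$, and we take
$J=\{j\mid p\nmid k_j\}$ and $q_j=\lfloor k_j/p\rfloor$. Modulo $p$, each term
is then a multiple of $\prod_{j\in J}(1-x_j)\prod_j(1-x_j^p)^{q_j}$, and
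$|J|+\sum q_j\ge r(p-1)/p$. So $p$ divides $\chi(\OOO_X)$ whenever
$r>pn/(p-1)$.
\end{remark}

\end{document}
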